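\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\claim}[1]{\bigskip\noindent\textbf{#1.}\quad}
\newcommand{\eop}{\hspace*{\fill}$\blacksquare$\bigskip}
\newcommand{\eoc}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{\bf Connectivity and Hamilton Cycles\\ in Regular Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, for every $k$, the asymptotic degree threshold for a
$k$-strong $d$-regular digraph on $n$ vertices to be hamiltonian. It was
recently asked whether $d\ge n/4$ suffices when $k=3$, as it does for large
graphs. We first show that it does not, by constructing nonhamiltonian
$4$-strong examples with $n=3d+1$. We then prove that the threshold is
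$n/3$ for $k=3,4$ and $n/4$ for all $k\ge5$. When $k$ exceeds an absolute
constant, we show that the exact bound $d\ge n/4$ suffices, which is best
possible.
\end{abstract}

\section{Introduction}\label{s1}

Our digraphs are finite and have no loops or parallel arcs, although they
may have cycles of length two. Paths and cycles are directed, and
\emph{disjoint} means vertex-disjoint. A digraph is \emph{$d$-regular} if
all its indegrees and outdegrees equal~$d$. It is \emph{$k$-strong} if it
has more than~$k$ vertices and remains strongly connected when fewer
than~$k$ vertices are deleted. By Menger's theorem, if the vertices of a
$k$-strong digraph are split into two sets of size at least~$k$, then there
are~$k$ disjoint arcs from either set to the other. We always write~$n$ for
the number of vertices, and refer to~\cite{BG} for other terminology.

\medskip
For regular graphs, a little connectivity lowers the degree needed for a
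Hamilton cycle well below Dirac's bound of $n/2$. Jackson~\cite{J} proved
that $d\ge n/3$ suffices for $2$-connected graphs. Bollob\'as and
H\"aggkvist conjectured that $d\ge n/(k+1)$ suffices for $k$-connected
graphs. Examples of Jung~\cite{Ju} and of Jackson, Li and Zhu~\cite{JLZ}
show that no fixed connectivity brings the bound below $n/4$. The remaining
case was settled for large graphs by K\"uhn, Lo, Osthus and Staden.

\begin{thm}[\cite{KLOS2}]\label{klos}
Every $3$-connected $d$-regular graph with $d\ge n/4$ and $n$ sufficiently
large is hamiltonian.
\end{thm}

To discuss digraphs, let $c_k$ be the infimum of the numbers~$c$ such that
every sufficiently large $k$-strong $d$-regular digraph with $d\ge cn$ is
hamiltonian. Ghouila-Houri's theorem~\cite{GH} gives $c_k\le\frac12$, and
the undirected examples give $c_k\ge\frac14$. K\"uhn and Osthus~\cite{KO}
conjectured that Jackson's theorem extends to $2$-strong digraphs. Lo,
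Patel and Y\i ld\i z~\cite{LPY1} disproved this, and showed that
$d\ge(\frac13+o(1))n$ does suffice for \emph{strongly well-connected}
digraphs, a class lying between the $2$-strong and the $3$-strong dense
digraphs. Their results have the following consequence.

\begin{thm}[\cite{LPY1}]\label{lpy}
We have $c_1=c_2=\frac12$, and $c_k\le\frac13$ for $k\ge3$.
\end{thm}

A recent paper on strongly well-connected digraphs~\cite{SWC} asks whether
Theorem~\ref{klos} extends to $3$-strong digraphs (Question~5.1 there), and
poses the problem of determining~$c_k$ in general. We know of no upper
bound below~$\frac13$ for any~$k$.

\medskip
We answer both questions. In Section~\ref{s2} we construct nonhamiltonian
$4$-strong $d$-regular digraphs with $n=3d+1$, so the answer to the first
is negative. In Section~\ref{s3} we give a sufficient condition for a dense
regular digraph to be hamiltonian, in terms of a flow on at most four
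nodes. We use it in Section~\ref{s4} to prove that
\[c_3=c_4=\tfrac13,\qquad\text{and}\qquad c_k=\tfrac14\quad
\text{for all }k\ge5.\]
In Section~\ref{s5} we remove the error term when the connectivity is a
sufficiently large constant: every such $d$-regular digraph with $d\ge n/4$
is hamiltonian.

\section{Nonhamiltonian $4$-Strong Regular Digraphs}\label{s2}

We begin with the lower bounds. The device of joining two digraphs by a
directed $4$-cycle comes from the $2$-strong example in~\cite{LPY1}.

\begin{thm}\label{example}
For every $d\ge7$ there is a nonhamiltonian $4$-strong $d$-regular digraph
on $3d+1$ vertices.
\end{thm}

\pf{Proof of Theorem~\ref{example}} Take disjoint sets $P,Q,A_1,A_2$ with
$|P|=|Q|=d-2$ and $|A_1|=|A_2|=2$. Let~$H$ be the digraph on their union
having all arcs, other than loops,
\[\text{from $P\cup A_1$ to $Q\cup A_1$,\qquad and from $Q\cup A_2$ to
$P\cup A_2$.}\]
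Let~$K$ be obtained from a complete digraph on $d+1$ new vertices by
choosing disjoint pairs of vertices $U_1,U_2$ and deleting both arcs inside
each pair. For $i=1,2$, add a $4$-cycle~$C_i$ alternating between~$A_i$
and~$U_i$. The resulting digraph~$D$ is $d$-regular and has $3d+1$
vertices.

Deleting at most three vertices leaves a vertex in each of $P$, $Q$ and
$V(K)\setminus(U_1\cup U_2)$, so what remains of each of~$H$ and~$K$ is
strongly connected. There are four disjoint arcs from~$H$ to~$K$, and four
from~$K$ to~$H$. Hence~$D$ is $4$-strong.

Suppose~$C$ is a Hamilton cycle. Exactly~$d$ arcs of~$C$ have their tail in
$P\cup A_1$, and exactly~$d$ have their head in $Q\cup A_1$. For an arc
outside~$C_1$ these two properties are equivalent. So~$C$ uses as many arcs
of~$C_1$ from~$H$ to~$K$ as from~$K$ to~$H$. It cannot use all four, and so
it uses either none or two consecutive ones. The same holds for~$C_2$. Thus
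the arcs of~$C$ between~$H$ and~$K$ form at most two disjoint paths of
length two, each with both ends on the same side. After we suppress their
middle vertices, $C$ never changes side. This is impossible, since both
sides have more than two vertices.\eop

We also recall the example of~\cite{JLZ,Ju}. Let~$d$ be a positive multiple
of~$4$. Take $K_{d,d-1}$, with larger side~$S$, and two copies
of~$K_{d+1}$. Delete a matching of $d/4$ edges from each copy, and join
the~$d$ ends of the deleted edges to~$S$ by a perfect matching. This graph
is $d$-regular and $(d/2)$-connected, and has $4d+1$ vertices. It is
nonhamiltonian, since deleting~$S$ leaves $d+1$ components. Replacing each
edge by a $2$-cycle gives a digraph with the same properties.

\section{A Flow Condition for Hamiltonicity}\label{s3}

This section contains the tools for the upper bounds. Splitting a dense
regular graph into expanding pieces is a method of K\"uhn, Lo, Osthus and
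Staden~\cite{KLOS1}. Balancing the pieces by a path system, found with the
help of a flow, is an idea used by Gruslys and Letzter~\cite{GL} and, for
digraphs, by Lo, Patel and Y\i ld\i z~\cite{LPY1,LPY2}. We need a version
with enough spare arcs to let us alter the flow afterwards.

Let~$F$ be a digraph on~$N$ vertices. We call~$F$ a \emph{robust
$(\nu,\tau)$-outexpander} if, for every $S\subseteq V(F)$ with
$\tau N<|S|<(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$
inneighbors in~$S$. We use the following theorem of K\"uhn, Osthus and
Treglown.

\begin{thm}[\cite{KOT}]\label{kot}
For every $\eta>0$ there is $\tau>0$ such that the following holds for
every $0<\nu\le\tau$ and all sufficiently large~$N$. A robust
$(\nu,\tau)$-outexpander on~$N$ vertices with all indegrees and outdegrees
at least $\eta N$ is hamiltonian.
\end{thm}

From now on, $D$ runs through a sequence of $d$-regular digraphs with
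$n\to\infty$ and $d\ge n/4$. Asymptotic notation refers to this sequence,
assertions are made for large~$n$, and we pass to subsequences freely. In
particular, we may assume that each of any finite list of nonnegative
integer parameters is constant or tends to infinity. In the second case we
call the parameter \emph{unbounded}.

Give each vertex~$v$ two \emph{ports}: an outport~$v^+$ and an
inport~$v^-$. Let~$B$ be the $d$-regular bipartite graph on the ports with
an edge $u^+v^-$ for each arc~$uv$ of~$D$. Neighbors of ports are taken
in~$B$.

\begin{lem}\label{parts}
Along a subsequence, the ports can be partitioned into sets
$W_1,\dots,W_r$, with $r\le4$, so that
\begin{itemize}
\item[(a)] only $o(n^2)$ edges of~$B$ join different sets;
\item[(b)] each $W_i$ contains at least $d-o(n)$ ports of each kind;
\item[(c)] for every $\tau>0$ there is $\mu>0$ such that, for large~$n$,
every partition of a set~$W_i$ into two parts of size at least $\tau n$ has
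at least $\mu n^2$ edges between the parts.
\end{itemize}
\end{lem}

\pf{Proof} Consider partitions into a fixed number~$r$ of sets of size
$\Omega(n)$ which are defined along a subsequence and satisfy~(a). The
trivial partition is one. In any such partition, regularity and~(a) show
that the numbers of outports and inports in~$W_i$ differ by $o(n)$. Some
port of~$W_i$ has only $o(n)$ neighbors outside~$W_i$. This gives~(b), and
hence $r\le4$. Choose~$r$ as large as possible. If~(c) failed, we could
split one of the sets along a further subsequence, contrary to this
choice.\eop

Fix such a partition, and write $[r]=\{1,\dots,r\}$. A \emph{layout} is a
partition of the ports into \emph{classes} $X_i\cup Y_i$, $i\in[r]$,
where~$X_i$ consists of outports and~$Y_i$ of inports, such that:
\begin{itemize}
\item class~$i$ differs from~$W_i$ in $o(n)$ ports;
\item for some constant $c>0$, all ports have at least $cn$ neighbors in
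their own class, apart from $q=O(1)$ \emph{exceptional} ports;
\item each exceptional port has an unbounded number of neighbors in its own
class.
\end{itemize}
Given a layout, put $\Delta_i=|X_i|-|Y_i|$ and
$V_{ij}=\{v: v^-\in Y_i,\ v^+\in X_j\}$. For $i\ne j$, let~$E_{ij}$ be the
set of arcs~$uv$ with $u^+\in X_i$ and $v^-\in Y_j$. These are the
\emph{crossing} arcs. Let $e_{ij}=|E_{ij}|$, and let~$m_{ij}$ be the
largest number of disjoint arcs in~$E_{ij}$. Counting ports and edges gives
\begin{equation}\label{count}
\Delta_i=\sum_{j\ne i}\bigl(|V_{ji}|-|V_{ij}|\bigr)
\qquad\text{and}\qquad
d\Delta_i=\sum_{j\ne i}(e_{ij}-e_{ji}).
\end{equation}
A family $f=(f_{ij})_{i\ne j}$ of nonnegative integers is a \emph{balancing
flow} if $\sum f_{ij}=o(n)$ and
\begin{equation}\label{bal}
\Delta_i=\sum_{j\ne i}(f_{ij}-f_{ji})\qquad\text{for all }i\in[r].
\end{equation}

\begin{lem}\label{flow}
There is a layout without exceptional ports which has a balancing flow~$f$
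with $m_{ij}\ge1000f_{ij}$ for all $i\ne j$.
\end{lem}

\pf{Proof} Let $\gamma=10^{-10}$. The \emph{type} of a port is the nonempty
set of indices~$i$ for which it has at least $\gamma d$ neighbors in~$W_i$.
By Lemma~\ref{parts}(a), all but $o(n)$ ports of~$W_i$ have type~$\{i\}$.
Call an edge of~$B$ \emph{sparse} if its ends have disjoint types. There
are $o(n^2)$ sparse edges, and each port meets at most
$3\gamma d+o(n)\le4\gamma d$ of them.

Let $t(L,M)$ be the number of edges between outports of type~$L$ and
inports of type~$M$, divided by~$d$. The row and column sums of the
matrix~$t$ count the outports and inports of each type, so they are
integers. By the integrality of flow polytopes, $t$ is the mean of a random
integer matrix~$g$ with the same row and column sums and
$\lfloor t\rfloor\le g\le\lceil t\rceil$. There are at most $225$ entries.
By the union bound, we can fix~$g$ so that it vanishes wherever $t<1/300$.
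Then $g\le300t$ in every entry.

We next decide how many ports of each type go to each class. If
$L\cap M\ne\emptyset$, allot $g(L,M)$ outports of type~$L$ and $g(L,M)$
inports of type~$M$ to one class in $L\cap M$. When this has been done for
all such pairs, let $i(L)\in L$ be a class which has been allotted the most
outports of type~$L$, and allot it all the remaining outports of that type.
It then has at least a quarter of them. Define $j(M)\in M$ in the same way
for inports. Put
\[f_{ij}=\sum\bigl\{g(L,M): L\cap M=\emptyset,\ i(L)=i,\ j(M)=j\bigr\}.\]
This sum has at most nine terms. Any assignment of the ports with these
quotas puts each port in a class belonging to its type. It is therefore a
layout without exceptional ports, and~$f$ is a balancing flow for it.

It remains to choose the assignment. Let $L\cap M=\emptyset$. Each of the
$d\,t(L,M)$ corresponding arcs of~$D$ meets at most $16\gamma d$ of them,
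so they include at least
\[t(L,M)/(16\gamma)\ \ge\ 10^6g(L,M)\]
disjoint arcs. In particular, there are at least this many outports of
type~$L$ and inports of type~$M$. Reserve $10^4g(L,M)$ of these disjoint
arcs. A type is disjoint from at most seven other types, so the reserved
arcs use at most a quarter of the outports, and of the inports, of each
type. Hence we may put all reserved outports of type~$L$ in class $i(L)$,
and all reserved inports of type~$M$ in class $j(M)$. The largest term in
the sum defining~$f_{ij}$ now gives
$m_{ij}\ge10^4f_{ij}/9\ge1000f_{ij}$.\eop

A path from~$u$ to~$v$ \emph{links}~$i$ and~$j$ if $u^-\in Y_i$ and
$v^+\in X_j$. We allow paths with one vertex; thus a vertex of~$V_{ij}$
links~$i$ and~$j$. We can now state the condition.

\begin{lem}\label{main}
Fix a layout with~$q$ exceptional ports. Let~$\mathcal P$ be a family of
disjoint paths, with at most $20$ vertices in total, all of whose arcs are
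crossing. Let~$p_{ij}$ be the number of its arcs in~$E_{ij}$. Suppose that
there are nonnegative integers~$f_{ij}$ such that
\begin{itemize}
\item[(i)] $m_{ij}\ge100(f_{ij}+q)$ whenever $f_{ij}>0$;
\item[(ii)] $f+p$ is a balancing flow;
\item[(iii)] the graph on~$[r]$ which joins~$i$ and~$j$ whenever $f_{ij}>0$
or a path of~$\mathcal P$ links~$i$ and~$j$ is connected.
\end{itemize}
Then~$D$ is hamiltonian.
\end{lem}

\pf{Proof of Lemma~\ref{main}} We first extend~$\mathcal P$ to a spanning
family of paths. Given a family of disjoint paths, call the inport of the
first vertex and the outport of the last vertex of each path \emph{free}.

\claim{Claim 1}\emph{There is a spanning family~$\mathcal Q$ of disjoint
paths, with $o(n)$ arcs and no free exceptional port, whose links
connect~$[r]$, and whose sets $X_i'\subseteq X_i$ and $Y_i'\subseteq Y_i$
of free ports satisfy $|X_i'|=|Y_i'|$ for all~$i$.}

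\pf{Proof} Add to~$\mathcal P$, as one-vertex paths, all uncovered vertices
having an exceptional port. Suppose an exceptional port is free, say
$v^+\in X_i$; inports are treated symmetrically. As~$v^+$ has unboundedly
many neighbors in~$Y_i$, the vertex~$v$ has two uncovered outneighbors
$w,w'$ in the same set~$V_{ij}$. Append~$w$ to the path ending at~$v$, and
add~$w'$ as a one-vertex path. A link between some~$h$ and~$i$ has been
replaced by links from both~$h$ and~$i$ to~$j$. The new arc uses one port
of~$X_i$ and one of~$Y_i$. After doing this for each free exceptional port,
we have covered at most $20+3q$ vertices.

Now treat the pairs $(i,j)$ with $f_{ij}>0$ in nondecreasing order
of~$f_{ij}$. Each will use $4f_{ij}$ new vertices. There are at most twelve
pairs, so at most $20+3q+44f_{ij}$ vertices are covered when we reach
$(i,j)$. By~(i), at least $32f_{ij}$ disjoint arcs of~$E_{ij}$ avoid them.
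For some $h,\ell\in[r]$, at least $2f_{ij}$ of these go from~$V_{hi}$
to~$V_{j\ell}$. Add~$f_{ij}$ of them as paths of length one, and add the
ends of~$f_{ij}$ others as one-vertex paths. The new paths link~$i$
with~$h$, $h$ with~$\ell$, and~$\ell$ with~$j$.

Finally, add all uncovered vertices as one-vertex paths. The links
connect~$[r]$ by~(iii), and $|X_i'|=|Y_i'|$ by~(ii).\eoc

For a bijection $\pi:Y_i'\to X_i'$, let~$D_\pi$ be the digraph on~$X_i'$
with an arc from~$x$ to~$\pi(y)$ whenever $xy\in E(B)$ and $x\ne\pi(y)$.

\claim{Claim 2}\emph{For every~$i$ and every~$\pi$, the digraph~$D_\pi$ is
hamiltonian.}

\pf{Proof} Let $N=|X_i'|$, so that $n/5\le N\le n$. No free port is
exceptional, and hence all indegrees and outdegrees of~$D_\pi$ are at least
$cn-o(n)\ge cN/2$. Take~$\tau$ from Theorem~\ref{kot} with $\eta=c/2$,
take~$\mu$ from Lemma~\ref{parts}(c) applied to $\tau/6$, and put
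$\nu=\min\{\tau,\mu/4\}$.

Suppose $S\subseteq X_i'$ shows that~$D_\pi$ is not a robust
$(\nu,\tau)$-outexpander. Let~$T$ be the set of ports in~$Y_i'$ with at
least $\nu N+1$ neighbors in~$S$. Then $|T|<|S|+\nu N$, and at most
$\nu n^2+o(n^2)$ edges join~$S$ to ports outside~$T$. By regularity, the
number of edges joining~$T$ to ports outside~$S$ is at most
\[d(|T|-|S|)+\nu n^2+o(n^2)\ \le\ 2\nu n^2+o(n^2).\]
So $S\cup T$ splits~$W_i$ into two parts of size at least $\tau n/6$, with
at most $3\nu n^2+o(n^2)<\mu n^2$ edges between them. This contradiction
shows that Theorem~\ref{kot} applies.\eoc

By Claim~2, $B$ has a perfect matching~$M_i$ between~$X_i'$ and~$Y_i'$ for
each~$i$. The corresponding arcs, together with~$\mathcal Q$, partition
$V(D)$ into cycles. For $i=1,\dots,r$ in turn, delete the arcs of~$M_i$.
The cycles which contained them break into paths, and the ends of these
paths define a bijection $\pi:Y_i'\to X_i'$. A Hamilton cycle of~$D_\pi$
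gives a new matching~$M_i$ which joins the paths into one cycle.

Each step only merges the vertex sets of cycles. So in the end all vertices
with a port in $X_i'\cup Y_i'$ lie on a single cycle~$C_i$. Every cycle
contains a path of~$\mathcal Q$, and is therefore one of the~$C_i$. Also,
$C_i=C_j$ whenever a path of~$\mathcal Q$ links~$i$ and~$j$. By Claim~1,
there is only one cycle.\eop

\section{A Hamiltonian Theorem for $5$-Strong Digraphs}\label{s4}

We now show that one more unit of connectivity rules out examples like
those of Theorem~\ref{example}.

\begin{thm}\label{five}
For every $\varepsilon>0$ there is~$n_0$ such that every $5$-strong
$d$-regular digraph with $n\ge n_0$ and $d\ge(\frac14+\varepsilon)n$ is
hamiltonian.
\end{thm}

By Section~\ref{s2}, neither~$5$ nor~$\frac14$ can be lowered. If the
theorem failed for some~$\varepsilon$, there would be a sequence of
counterexamples with $n\to\infty$, and Lemma~\ref{parts}(b) would give
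$r\le3$. So the theorem follows from the next lemma.

\begin{lem}\label{three}
If $r\le2$ and~$D$ is $3$-strong, or if $r=3$ and~$D$ is $5$-strong,
then~$D$ is hamiltonian.
\end{lem}

\pf{Proof of Lemma~\ref{three}} Take the layout and the flow~$f$ from
Lemma~\ref{flow}. By cancelling opposite flows, we may assume
$\min\{f_{ij},f_{ji}\}=0$ for all $i\ne j$. In each case we give a
family~$\mathcal P$ to which Lemma~\ref{main} applies; the flow is
unchanged unless we say otherwise.

Let~$G$ be the graph on~$[r]$ which joins distinct~$i$ and~$j$ whenever
$f_{ij}>0$ or $V_{ij}\ne\emptyset$. If~$G$ is connected, let~$\mathcal P$
consist of one vertex from each nonempty~$V_{ij}$ with $i\ne j$. If $r=2$
and~$G$ is disconnected, then $V(D)=V_{11}\cup V_{22}$ and
$m_{12},m_{21}\ge3$. In this case let~$\mathcal P$ consist of two disjoint
arcs, one from~$E_{12}$ and one from~$E_{21}$. So assume that $r=3$ and~$G$
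is disconnected.

\claim{Case 1}\emph{$G$ has no edges.}

\medskip
Here $V(D)=V_{11}\cup V_{22}\cup V_{33}$. Since~$D$ is $5$-strong,
\[m_{ij}+m_{i\ell}\ge5\quad\text{and}\quad m_{ji}+m_{\ell i}\ge5
\qquad\text{whenever }\{i,j,\ell\}=[3].\]
If $E_{ij}\ne\emptyset$ and $m_{j\ell},m_{\ell i}\ge3$, we can greedily
choose disjoint arcs from $E_{ij}$, $E_{j\ell}$ and~$E_{\ell i}$, and these
form a suitable~$\mathcal P$. Assume this never happens. Then some~$m_{ij}$
is at most~$2$, say $m_{13}\le2$. Thus $m_{12},m_{23}\ge3$, and so
$E_{31}=\emptyset$. This gives $m_{32},m_{21}\ge5$, whence
$E_{13}=\emptyset$ and $m_{12},m_{23}\ge5$. Now choose disjoint arcs from
$E_{12}$, $E_{21}$, $E_{23}$ and~$E_{32}$, in that order. At each step the
earlier arcs meet at most four of the five disjoint candidates. These four
arcs form a suitable~$\mathcal P$.

\claim{Case 2}\emph{$G$ has exactly one edge, say between $1$ and $2$.}

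\medskip
Every vertex outside~$V_{33}$ has both ports in classes~$1$ and~$2$.
By~\eqref{count} and~\eqref{bal},
\[f_{12}-f_{21}=\Delta_1=|V_{21}|-|V_{12}|.\]
Hence $V_{12}\cup V_{21}\ne\emptyset$, and if $f=0$ then both sets are
nonempty. Any arc entering or leaving~$V_{33}$, taken as a path, links~$3$
with~$1$ or~$2$.

Suppose first that $m_{31}\ge3$ and~$E_{13}$ contains an arc~$uv$. If
$f\ne0$, let~$\mathcal P$ consist of~$uv$ and an arc of~$E_{31}$ disjoint
from it. If $f=0$, choose a vertex~$z$, with $z\in V_{21}$ if
$u\in V_{11}$ and $z\in V_{12}$ if $u\in V_{21}$. One of $u,z$ lies
in~$V_{21}$, and so is on no arc of~$E_{31}$. Hence some arc of~$E_{31}$
avoids $u,v,z$. This arc, the arc~$uv$ and the vertex~$z$ form a
suitable~$\mathcal P$.

The same argument applies with classes~$1$ and~$2$ exchanged, or with all
arcs reversed. So we may assume, for $i=1,2$, that
\[m_{3i}\ge3\ \Rightarrow\ E_{i3}=\emptyset\qquad\text{and}\qquad
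m_{i3}\ge3\ \Rightarrow\ E_{3i}=\emptyset.\]
We have $m_{31}+m_{32}\ge5$ and $m_{13}+m_{23}\ge5$. By symmetry, let
$m_{31}\ge3$. It follows in turn that $E_{13}=\emptyset$, $m_{23}\ge5$,
$E_{32}=\emptyset$ and $m_{31}\ge5$.

If $f\ne0$, let~$\mathcal P$ consist of a vertex of $V_{12}\cup V_{21}$, an
arc of~$E_{31}$ and an arc of~$E_{23}$, all disjoint. Decrease~$f_{21}$ by
one if it is positive; otherwise $f_{12}>0$, and we increase~$f_{12}$ by
one. Then Lemma~\ref{main} applies.

If $f=0$, then $\Delta_1=0$, and~\eqref{count} gives
$e_{12}=e_{21}+e_{31}>0$. Choose $xy\in E_{12}$ and $z\in V_{12}$. Since
$x^+\in X_1$ and $y^-\in Y_2$, we have $z\notin\{x,y\}$. Choose
$ab\in E_{31}$ avoiding $x,y,z$, and then an arc of~$E_{23}$ avoiding
$a,b,y,z$. The last arc also avoids~$x$, because $x^+\in X_1$. The three
arcs and the vertex~$z$ form a suitable~$\mathcal P$.\eop

If $d\ge(\frac13+\varepsilon)n$, then $r\le2$, so Lemma~\ref{three} also
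recovers the bound $c_3\le\frac13$. Together with Theorem~\ref{five} and
the examples of Section~\ref{s2}, this determines the values left open by
Theorem~\ref{lpy}.

\begin{cor}\label{ck}
We have $c_3=c_4=\frac13$, and $c_k=\frac14$ for every $k\ge5$.
\end{cor}

\section{An Exact Theorem for Large Connectivity}\label{s5}

When~$d$ is close to $n/4$, a fourth class can appear. We deal with it at
the price of a larger, but still constant, connectivity.

\begin{thm}\label{exact}
There is a constant~$k_0$ such that every $k_0$-strong $d$-regular digraph
with $d\ge n/4$ is hamiltonian.
\end{thm}

The degree bound is best possible, since the second example in
Section~\ref{s2} has $n=4d+1$ and arbitrarily large connectivity.

\pf{Proof of Theorem~\ref{exact}} Otherwise there is a sequence of
nonhamiltonian $d$-regular digraphs~$D$ with $d\ge n/4$ whose connectivity,
and hence whose order, tends to infinity. By Lemma~\ref{three} we have
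$r=4$. Take the layout and the flow~$f$ from Lemma~\ref{flow}.

Call an ordered pair~$ij$ of distinct indices \emph{rich} if
$m_{ij}\ge1000$, and \emph{open} if~$e_{ij}$ is unbounded or $f_{ji}>0$.
The flow~$f$ is supported on rich pairs. Let~$R$ be the digraph on~$[4]$
formed by the pairs~$ij$ for which~$m_{ij}$ is unbounded.

Define the \emph{groups} to be the components of the graph on~$[4]$ which
joins~$i$ and~$j$ whenever $|V_{ij}|$ is unbounded. All but $O(1)$ vertices
have both ports in the same group. Since the connectivity of~$D$ is
unbounded, contracting the groups in~$R$ gives a strongly connected
digraph.

\claim{Claim 1}\emph{If~$R$ has a walk from~$i$ to~$j$, then there is a
path of open pairs from~$j$ to~$i$.}

\pf{Proof} It is enough to treat an arc~$ij$ of~$R$. Let~$I$ be the set of
indices reachable from~$j$ by open pairs, and suppose $i\notin I$.
Summing~\eqref{count} and~\eqref{bal} over~$I$ gives
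\[\sum_{a\in I,\;b\notin I}(e_{ab}-e_{ba})
=d\sum_{a\in I,\;b\notin I}(f_{ab}-f_{ba}).\]
No open pair leaves~$I$, so here each~$e_{ab}$ is bounded and each~$f_{ba}$
is zero. The right side is therefore nonnegative. The left side tends
to~$-\infty$, because~$e_{ij}$ is unbounded.\eoc

Call a family of walks along rich pairs \emph{useful} if
\begin{itemize}
\item together they traverse each pair at most nine times;
\item the pairs they traverse connect all the groups; and
\item all are closed, except possibly for one walk, from~$i$ to~$j$ say,
for which there is a path of open pairs from~$j$ to~$i$.
\end{itemize}

\claim{Claim 2}\emph{There is no useful family.}

\pf{Proof} Suppose there is one. If it has a walk which is not closed,
consider each step~$ab$ of the corresponding open path. If $f_{ba}>0$,
decrease~$f_{ba}$ by one. Otherwise select an arc of~$E_{ab}$. At most
three arcs are selected, and they use distinct ports. In each selection
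$e_{ab}$ is unbounded, so we can avoid closing a cycle. The selected arcs
then form a family~$\mathcal P$ of disjoint paths.

Next, increase~$f_{ab}$ by one for each traversal of~$ab$ by the walks.
Conditions~(i) and~(ii) of Lemma~\ref{main} hold. To obtain~(iii), add
to~$\mathcal P$ at most three vertices from unbounded sets~$V_{ab}$, so as
to connect each group internally. Thus~$D$ is hamiltonian, a
contradiction.\eoc

\claim{Claim 3}\emph{After relabeling, the groups are $\{1,2\}$, $\{3\}$
and $\{4\}$, the pairs $23,31,24,41$ belong to~$R$, and no other pair is
rich, except possibly~$21$.}

\pf{Proof} If some walk in~$R$ met every group, a shortest such walk would
be useful by Claim~1. Such a walk exists if there are one, two or four
groups. So we may take the groups to be as stated. Such a walk also exists
if~$R$ has an arc between~$3$ and~$4$. Hence~$R$ contains walks $i,3,j$ and
$i',4,j'$ with $i,j,i',j'\in\{1,2\}$. If either is closed, they form a
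useful family. If they run in opposite directions between~$1$ and~$2$,
their concatenation is useful. So we may assume that they are $2,3,1$ and
$2,4,1$. By Claim~1, there is an open path from~$1$ to~$2$.

If~$12$ is rich, it closes both walks. If one of $13,32,14,42$ is rich, it
gives a closed walk of length two joining one of $3,4$ to $\{1,2\}$, and we
add the walk from~$2$ to~$1$ through the other. If~$34$ or~$43$ is rich, we
take the walk $2,3,4,1$ or $2,4,3,1$. Each of these families is useful,
contrary to Claim~2.\eoc

We now move $O(1)$ ports between classes. This changes each $\Delta_i$,
$m_{ij}$ and $|V_{ij}|$ by $O(1)$.

\claim{Claim 4}\emph{We can move $O(1)$ ports so as to obtain a layout in
which only $O(1)$ crossing arcs leave class~$1$ or enter class~$2$, and}
\[\sigma:=\min\{\Delta_2,\ \Delta_2+\Delta_3,\ \Delta_2+\Delta_4,\
-\Delta_1\}\ \ge\ 1.\]

\pf{Proof} Order the classes as $2,3,4,1$. By Claim~3, a set~$Z$ of $O(1)$
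ports meets every crossing arc which goes backward in this order. Put each
outport of~$Z$ in the first class in which it has unboundedly many
neighbors, and each inport of~$Z$ in the last such class. The result is a
layout with only $O(1)$ backward arcs. The numbers $e_{23},e_{31},e_{24}$
and~$e_{41}$ are unbounded, so~\eqref{count} shows that the integers
$\Delta_2$, $\Delta_2+\Delta_3$ and $-\Delta_1$ are positive. It also gives
\[d(\Delta_2+\Delta_4)\ \ge\ e_{41}-e_{34}-O(1).\]
As~$m_{34}$ is bounded, we have $e_{34}=O(d)$, and so $\Delta_2+\Delta_4$
is bounded below.

Suppose $\Delta_2+\Delta_4\le0$. Then~$e_{34}$ is unbounded, so some port
meets unboundedly many arcs of~$E_{34}$. Move this port to the other one of
the classes $3,4$. We still have a layout, $\Delta_4$ has increased by one,
and the crossing arcs leaving class~$1$ or entering class~$2$ are the same.
In particular, the displayed inequality still holds. After $O(1)$ such
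moves we reach $\Delta_2+\Delta_4=1$. Since $\sum\Delta_i=0$, we then have
$\Delta_2+\Delta_3=\Delta_2-\Delta_1-1\ge1$.\eoc

For the rest of the proof, all parameters refer to this new layout.

\claim{Claim 5}\emph{We have
$(\Delta_1,\Delta_2,\Delta_3,\Delta_4)=(-1,1,0,0)$ and
$E_{34}=E_{43}=\emptyset$.}

\pf{Proof} The nonnegative integer solutions~$f'$ of~\eqref{bal} supported
on the five pairs $21,23,31,24,41$ are given by
\[f'_{21}=s_0,\qquad f'_{2j}=s_j+\max\{-\Delta_j,0\},\qquad
f'_{j1}=s_j+\max\{\Delta_j,0\}\qquad(j=3,4),\]
where $s_0,s_3,s_4$ are nonnegative integers with sum~$\sigma$. By Claim~3,
the original flow~$f$ has this form for the original layout. Hence we can
choose $f'=f+O(1)$, with $s_0=0$ if~$f_{21}$ is bounded.

Suppose that $\sigma\ge2$, or that $\Delta_3,\Delta_4$ are not both zero.
By shifting at most two units, we can also arrange that $s_j\ge1$ for each
$j\in\{3,4\}$ with $\Delta_j=0$. Then the support of~$f'$ joins both~$3$
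and~$4$ to $\{1,2\}$. Whenever $f'_{ij}>0$, the number~$m_{ij}$ is
unbounded and at least $1000f_{ij}-O(1)$, so it is at least
$100(f'_{ij}+q)$. Thus Lemma~\ref{main} applies to~$f'$, with~$\mathcal P$
a single vertex of $V_{12}\cup V_{21}$. This contradiction shows that
$\sigma=1$ and $\Delta_3=\Delta_4=0$, which gives the first assertion.

If~$E_{34}$ contains an arc, let~$\mathcal P$ consist of that arc and a
further vertex from $V_{12}\cup V_{21}$. Then Lemma~\ref{main} applies with
one unit of flow on each of~$23$ and~$41$. The case of~$E_{43}$ is
symmetric.\eoc

We finish by counting vertices. By Claim~4, some port of~$X_1$ has all its
neighbors in~$Y_1$, and some port of~$Y_2$ has all its neighbors in~$X_2$.
Hence
\[|X_1|=|Y_1|-1\ge d-1\qquad\text{and}\qquad|X_2|\ge d.\]
Also, \eqref{count} with $\Delta_1=-1$ gives
\begin{equation}\label{last}
e_{31}+e_{41}\le d+O(1).
\end{equation}
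Let $N=|X_3|=|Y_3|$, and suppose $N\le d$. Each of the $N-O(1)$ vertices
of~$V_{33}$ is the tail of at least $d+1-N$ crossing arcs, since~$D$ has no
loops. By Claims~4 and~5, all but $O(1)$ of these arcs lie in~$E_{31}$. As
$N\ge d-o(n)$, we obtain
\[e_{31}\ \ge\ (d+1-N)\bigl(N-O(1)\bigr)-O(1)\ \ge\ d-O(1).\]
This contradicts~\eqref{last}, because~$e_{41}$ is unbounded. So
$|X_3|\ge d+1$, and in the same way $|X_4|\ge d+1$. Therefore
$n=\sum|X_i|\ge4d+1$, contrary to $d\ge n/4$.\eop

Corollary~\ref{ck} and Theorem~\ref{lpy} thus give~$c_k$ for every~$k$, and
Theorem~\ref{exact} shows that the infimum $c_k=\frac14$ is attained for
$k\ge k_0$. Our argument gives no explicit value of~$k_0$, and does not
decide whether the error term in Theorem~\ref{five} can already be omitted
for $k=5$.

\end{document}
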